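# Finite simple Bruck loops of every type

Claude

*Autonomous unpublished manuscript*

A *loop* is a set $X$ with a binary operation $\circ$ and a two-sided identity, in which each equation $a\circ x=b$ and $y\circ a=b$ has exactly one solution. Write $R(x)$ for the permutation $y\mapsto y\circ x$ of $X$. The *enveloping group* of $X$ is the group $G$ generated by $K=\{R(x):x\in X\}$. The loop is a (right) *Bol loop* if
$$R(x)R(y)R(x)=R((x\circ y)\circ x)$$
for all $x,y$, and a *Bruck loop* if in addition inversion is an automorphism. In particular Bol loops of exponent 2 are Bruck loops. A *2-element loop* is a Bol loop all of whose elements have 2-power order.

Following Aschbacher, Kinyon and Phillips [AKP], an *M-loop* is a nonsolvable finite Bruck loop whose proper sections are all solvable. The M-loops of exponent 2 are the *N-loops* of Aschbacher [A]. Call $q$ *admissible* if $q$ is a prime power of the form $2^n+1\geq 5$; that is, $q=9$ or $q\ge 5$ is a Fermat prime. Theorem 3 of [AKP] says that an M-loop is simple and satisfies $G/O_2(G)\cong PGL_2(q)$ for some admissible $q$.

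Baumeister and Stein [BS2, Theorem 1], building on [AKP], [BSS] and [S], extended this to all finite Bruck loops. Each is the direct product of a loop of odd order and a 2-element loop, and the enveloping group $G$ of a finite Bruck 2-element loop $X$ satisfies
$$G/O_2(G)\cong PGL_2(q_1)\times\cdots\times PGL_2(q_e),\tag{$*$}$$
with $e\geq 0$ and each $q_i$ admissible. Moreover $|X|=2^a\prod_i(q_i+1)$ for some $a$. When $(*)$ holds we say that $X$ has *type* $(q_1,\dots,q_e)$.

These results give necessary conditions. Nagy [N] and Baumeister and Stein [BS1] independently found an N-loop of order 96 and type $(5)$, and Nagy constructed infinitely many simple loops of that type. To our knowledge, no value $q>5$ has been shown either to occur or not to occur. We prove that every type occurs, and that it does so among simple loops of exponent 2.

**Theorem 1.** *Let $e\geq 1$ and let $q_1,\dots,q_e$ be admissible, not necessarily distinct. Then there are infinitely many pairwise nonisomorphic finite simple Bol loops of exponent 2 and type $(q_1,\dots,q_e)$.*

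**Theorem 2.** *For a prime power $q$ the following are equivalent:*

(1) *Some M-loop has $G/O_2(G)\cong PGL_2(q)$.*

(2) *Some N-loop has $G/O_2(G)\cong PGL_2(q)$.*

(3) *$q$ is admissible.*

The list of open questions in [BS2] asks for which $q$ there are M-loops or N-loops, and whether the nonabelian composition factors of the enveloping group of a simple Bruck loop must be isomorphic to one another. Theorem 2 answers the first question, and Theorem 1 answers the second in the negative. The theorems also show that $PSL_2(q)$ is not *passive* for any admissible $q$, which was left open in [BSS]. Thus the structure theorem becomes a characterization:

**Corollary 3.** *A finite group is isomorphic to $G/O_2(G)$ for the enveloping group $G$ of some finite Bruck 2-element loop iff it is a direct product of zero or more groups $PGL_2(q)$ with $q$ admissible.*

We can also say exactly when the existence part of Sylow's Theorem holds for an odd prime.

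**Corollary 4.** *Let $p$ be an odd prime. Every finite Bruck loop $X$ has a subloop of order $|X|_p$ iff $p$ divides $q+1$ for no admissible $q$. In particular this fails for $p=3,5,11,43$ and $331$.*

The sufficiency in Corollary 4 is noted in [BS2], and the failure for $p=3$ is visible in the loop of order 96.

The construction starts from $PGL_2(q)$ acting on the even subsets of the projective line. The stabilizer of a 2-subset is a dihedral 2-group. We repeatedly enlarge the group by a 2-group, and enlarge the module, until each vector lying over a 2-subset has a stabilizer of order 2. The loop can then be read off from these stabilizers. The main device is to alternate two steps. The first doubles a stabilizer and makes it a retract of the centralizer of a central involution. This allows cohomology classes of the stabilizer to be transferred to the whole group, and the second step uses those classes to divide the order of the stabilizer by four. The resulting loops are very large, and we do not try to minimize their order.

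Some ingredients are borrowed. The passage between loops and permutation groups is due to Baer [Ba]. Lemma 2.1 is a version of the linearization trick going back to Higman [Hi]. For $q=5$, the double cover in Section 4 appears in [N], as does the idea, used in a different form in Section 6, of forcing simplicity by adjoining a module and twisting the point stabilizer. The proof of Theorem 1 uses standard facts from group cohomology, listed in Section 3, but not the classification of the finite simple groups. The other three results depend on the classification through [AKP] and [BS2].

## Section 1. Loops and sharply transitive sets

All groups, loops and modules are finite. Vector spaces and modules are over $\mathbb F=GF(2)$, and groups act on the right.

Define a *Bol set* on a set $X$ to be a subset $K$ of $Sym(X)$ such that $1\in K$, $k^2=1$ and $K^k=K$ for all $k\in K$, and $K$ is *sharply transitive*: for $u,v\in X$ there is exactly one $k\in K$ with $uk=v$. The two lemmas of this section are standard.

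**(1.1)** *Let $K$ be a Bol set on $X$, fix $o\in X$, and let $k_v$ be the member of $K$ taking $o$ to $v$. Then $u\circ v=uk_v$ makes $X$ a Bol loop of exponent 2 with identity $o$ and enveloping group $\langle K\rangle$.*

*Proof.* Right translations are the members of $K$, and left translations are bijective by sharp transitivity. As $k_o=1$, $o$ is the identity, and $v\circ v=ok_v^2=o$. Finally $k_xk_yk_x$ lies in $K$ and takes $o$ to $(x\circ y)\circ x$. ∎

Given a surjective loop homomorphism $\varphi:X\to Y$, write $N(\varphi)$ for the subgroup of the enveloping group $G$ of $X$ fixing each fibre of $\varphi$ setwise.

**(1.2)** (1) *$N(\varphi)\trianglelefteq G$, and $G/N(\varphi)$ is the enveloping group of $Y$.*

(2) *If $k,k'\in K$, and $uk$ and $uk'$ lie in the same fibre for some $u\in X$, then $kN(\varphi)=k'N(\varphi)$.*

(3) *The fibres of $\varphi$ are the orbits of $N(\varphi)$.*

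*Proof.* The translation $R(x)$ permutes the fibres as $R(x\varphi)$ permutes $Y$. This gives (1), and (2) follows by cancellation in $Y$. Applying (2) with $k'=1$ gives (3). ∎

## Section 2. Systems and covers

A *system* is a triple $(\Gamma,U,\Sigma)$, where $\Gamma$ is a group, $U$ is a $\Gamma$-module, and $\Sigma$ is a nonempty $\Gamma$-invariant set of nonzero vectors. It is *transitive* if $\Gamma$ is transitive on $\Sigma$.

A *cover* of $(\Gamma,U,\Sigma)$ is a system $(\Gamma',U',\Sigma')$ together with a surjective homomorphism $\Gamma'\to\Gamma$ whose kernel is a 2-group, and an equivariant linear surjection $U'\to U$ under which $\Sigma'$ is the *full* preimage of $\Sigma$. A cover of a cover is a cover.

We often use the following observation. If a normal subgroup $T$ of a group $A$ is semiregular on an $A$-set, then the stabilizer $A_x$ of a point $x$ maps isomorphically onto the stabilizer in $A/T$ of the orbit $xT$.

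Our first aim is to show that certain nonlinear actions can be replaced by linear ones.

**(2.1)** *Let $U,W,V_0$ be vector spaces, and let $r\mapsto f_r$ be any function from $U-\{0\}$ to $\mathrm{Hom}(W,V_0)$. Then there are a space $F_0$ and linear maps*
$$A_r:F_0\to V_0,\qquad B_r:F_0\to F_0,\qquad C_r:W\to F_0,$$
*depending linearly on $r\in U$, such that for $r\ne0$, $B_r$ is invertible and $f_r=A_rB_r^{-1}C_r$.*

*Proof.* Identify $U$ with the additive group of a finite field $E$, and choose a linear map $\theta:E\to\mathbb F$ with $\theta(1)=1$. By interpolation there are $E$-linear maps $h_0,\dots,h_m:W\otimes E\to V_0\otimes E$ with $\sum_i r^{i+1}h_i=f_r\otimes1$ for all $r\neq0$. Set $F_0=(W\otimes E)^{m+1}$ and
$$\begin{aligned}
C_r(w)&=(rw,0,\dots,0),\\
B_r(y_0,\dots,y_m)&=(ry_0,\ ry_1+r^2y_0,\ \dots,\ ry_m+r^2y_{m-1}),\\
A_r(y_0,\dots,y_m)&=(1\otimes\theta)\Big(\sum_i r\,h_i(y_i)\Big).
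\end{aligned}$$
These maps are $\mathbb F$-linear in $r$, since squaring is additive. For $r\neq 0$, $B_r$ is invertible and $B_r^{-1}C_r(w)=(w,rw,\dots,r^mw)$. The lemma follows. ∎

For a system $(\Gamma,U,\Sigma)$ and a $\Gamma$-module $V$, let $V^\Sigma$ be the module of all functions $w:\Sigma\to V$, with $w^g(r)=w(rg^{-1})g$. Then $\Gamma\ltimes V^\Sigma$ acts on $\Sigma\times V$ by
$$(r,v)g=(rg,vg),\qquad (r,v)w=(r,v+w(r)).$$

**(2.2)** *Let $V$ be a free $\Gamma$-module. Let $\Delta\to\Gamma\ltimes V^\Sigma$ be a homomorphism such that $\Delta\to\Gamma$ is surjective with kernel a 2-group, and $\Delta$ is transitive on $\Sigma\times V$. Then there is a transitive cover $(\Gamma',U',\Sigma')$ such that*

(1) *$\Gamma'=\Delta\ltimes F$ for some $\Gamma$-module $F$.*

(2) *For each $(r,v)\in\Sigma\times V$ there is $r'\in\Sigma'$ over $r$ such that $\Gamma'_{r'}$ maps isomorphically onto $\Delta_{(r,v)}$.*

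*Proof.* Write $V=V_0\otimes\mathbb F\Gamma$, and let $p:V\to V_0$ take the coefficient of $1\in\Gamma$. Apply 2.1 with $W=V^\Sigma$, taking $f_r(w)=p(w(r))$ for $r\in\Sigma$ and $f_r=0$ otherwise. Set $F=F_0\otimes\mathbb F\Gamma$ and define
$$\hat A_r(y\otimes g)=A_{rg^{-1}}(y)\otimes g,\qquad \hat B_r(y\otimes g)=B_{rg^{-1}}(y)\otimes g,$$
$$\hat C_r(w)=\sum_{g\in\Gamma}C_{rg^{-1}}(w^{g^{-1}})\otimes g.$$
These are $\Gamma$-equivariant bilinear maps $U\times F\to V$, $U\times F\to F$ and $U\times W\to F$. For $r\in\Sigma$, $\hat B_r$ is invertible and
$$\hat A_r\hat B_r^{-1}\hat C_r(w)=\sum_g p(w(r)g^{-1})\otimes g=w(r).\tag{a}$$

Let $U'=U\oplus V\oplus F$, and let $(w,y)\in W\oplus F$ act on $U'$ by
$$(r,v,z)\mapsto (r,\ v+\hat A_r y,\ z+\hat C_rw+\hat B_ry).$$
This makes $U'$ a module for $\Gamma\ltimes(W\oplus F)$, and hence for $\Gamma'=\Delta\ltimes F$. The preimage of $\Sigma$ is $\Sigma'=\Sigma\times V\times F$. Consider the surjection
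$$\Sigma'\to\Sigma\times V,\qquad (r,v,z)\mapsto(r,\ v+\hat A_r\hat B_r^{-1}z).$$
It is $\Gamma$-equivariant, and it is $W$-equivariant by (a). Further $F$ acts regularly on each of its fibres. Transitivity and (2) follow. ∎

In the rest of this section we assume:

**Hypothesis 2.3.** $(\Gamma,U,\Sigma)$ is a transitive system, $r\in\Sigma$, and $S=\Gamma_r$.

If $W$ and $V$ are $\Gamma$-modules, then each $S$-homomorphism $\phi:W\to V$ induces a $\Gamma$-homomorphism $W\to V^\Sigma$, sending $w$ to the function $rg\mapsto\phi(wg^{-1})g$. In the resulting action, $w$ translates $\{r\}\times V$ by $\phi(w)$.

Recall also that a 1-cocycle $c:\Gamma\to M$ defines an *affine action* $m\mapsto mg+c(g)$ of $\Gamma$ on the module $M$. The next lemma uses such actions to shrink $S$.

**(2.4)** *Let $\Gamma$ act affinely on a module $M$, and let $P$ be a free $S$-submodule of $M$ of dimension divisible by $|\Gamma|$. Assume the induced affine action of $S$ on $M/P$ is transitive. Then there is a transitive cover in which the stabilizer of a vector over $r$ maps isomorphically onto the stabilizer in $S$ of a point of $M/P$.*

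*Proof.* Let $c$ be the cocycle, and let $\pi:V\to M$ be a surjection from a free $\Gamma$-module. Regard $V$ as the constant functions in $V^\Sigma$, and set
$$\Gamma_1=\{(g,v)\in\Gamma\ltimes V:\pi(v)=c(g)\}.$$
This is an extension of $\Gamma$ by $\ker\pi$. Let $F_1$ be a free $\Gamma$-module with $\dim F_1=\dim P$. There is an $S$-isomorphism $F_1\to P$, and it lifts to an $S$-homomorphism $\phi:F_1\to V$. Using $\phi$ we obtain a homomorphism from $\Delta=\Gamma_1\ltimes F_1$ to $\Gamma\ltimes V^\Sigma$.

The kernel $\ker\pi\oplus F_1$ of $\Delta\to\Gamma$ acts faithfully on $\{r\}\times V$ as the group of translations by $\pi^{-1}(P)$. So it is semiregular there, and its orbit space is $M/P$ with the given affine action of $S$. Thus $\Delta$ is transitive on $\Sigma\times V$, and 2.2 applies. ∎

The next lemma enlarges $S$, but improves its embedding.

**(2.5)** *Let $W_0$ be a $\Gamma$-module with $\dim W_0\equiv1\pmod{|\Gamma|}$, such that $W_0=\langle w_0\rangle\oplus P$ as an $S$-module, with $P$ free. Let $\Gamma_0$ be an extension of $\Gamma$ by $W_0$, and let $\tilde S$ be the quotient by $P$ of the preimage of $S$ in $\Gamma_0$. Then there is a transitive cover $(\Gamma',U',\Sigma')$ in which the stabilizer $S'$ of a vector over $r$ satisfies:*

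(1) *$S'\cong\tilde S$, compatibly with the maps onto $S$. In particular the kernel of $S'\to S$ is generated by a central involution $\zeta$.*

(2) *There is a retraction $C_{\Gamma'}(\zeta)\to S'$ compatible with the maps to $\Gamma$.*

*Proof.* Choose a free $\Gamma$-module $F_1$ and an $S$-isomorphism $\iota:P\to F_1$. Set
$$W=W_0\oplus\mathbb F\Gamma,\qquad V=F_1\oplus\mathbb F\Gamma,\qquad \Delta=\Gamma_0\ltimes\mathbb F\Gamma,$$
so that $\Delta$ is an extension of $\Gamma$ by $W$. Let $\sigma=\sum_{s\in S}s\in\mathbb F\Gamma$, and define an $S$-homomorphism $\phi:W\to V$ by
$$\phi(\lambda w_0+p,\ y)=(\iota(p),\ y+\lambda\sigma)\qquad(\lambda\in\mathbb F,\ p\in P,\ y\in\mathbb F\Gamma).$$
It is surjective, with kernel spanned by $z=(w_0,\sigma)$.

The module $V^\Sigma\cong\mathbb F^\Sigma\otimes V$ is free, so $H^2(\Gamma,V^\Sigma)=0$. Hence the map $W\to V^\Sigma$ induced by $\phi$ extends to a homomorphism $\Delta\to\Gamma\ltimes V^\Sigma$ over $\Gamma$. As $W$ is transitive on $\{r\}\times V$, $\Delta$ is transitive on $\Sigma\times V$.

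Let $A$ be the preimage of $S$ in $\Delta$, and let $S_1=\Delta_{(r,0)}$. Then $A=S_1W$ and $S_1\cap W=\langle z\rangle$. The subgroup $W_1=P\oplus\mathbb F\Gamma$ is normal in $A$ and complements $\langle z\rangle$ in $W$. So $A=S_1\ltimes W_1$ and $S_1\cong A/W_1\cong\tilde S$. Since $S$ fixes $w_0$ and is the full stabilizer of $\sigma$ in $\Gamma$, we have $C_\Delta(z)=A$.

Now apply 2.2, obtaining a stabilizer $S'\cong S_1$ in which $\zeta$ corresponds to $z$. The retraction is the composite $C_{\Gamma'}(\zeta)\to A\to S_1\cong S'$. ∎

Finally we pass from a subgroup of index 2 to the whole group.

**(2.6)** *Let $\Gamma^0$ have index 2 in $\Gamma$, let $k\in S-\Gamma^0$ be an involution, and set $S^0=S\cap\Gamma^0$. Assume $(\Gamma^0,U,\Sigma)$ has a transitive cover in which the stabilizer of a vector over $r$ maps isomorphically onto $L\le S^0$. Let $S$ act on the set $\Pi$ of ordered pairs of right cosets of $L$ in $S^0$ by*
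$$(Lx,Ly)s=(Lxs,Lys^k)\quad(s\in S^0),\qquad (Lx,Ly)k=(Ly,Lx).$$
*Then $(\Gamma,U,\Sigma)$ has a cover $(\Gamma',U',\Sigma')$ such that the kernel of $\Gamma'\to\Gamma$ is semiregular on the fibre over $r$, with orbit space isomorphic to $\Pi$ as an $S$-set.*

*Proof.* Let $(\Lambda,U_1,\Sigma_1)$ be the given cover, and use bars for the maps to $\Gamma^0$ and $U$. Set
$$\Gamma'=\{(x,y)\in\Lambda\times\Lambda:\bar y=\bar x^k\}\rtimes\langle\kappa\rangle,\qquad U'=\{(u,v)\in U_1\oplus U_1:\bar v=\bar uk\},$$
where the involution $\kappa$ interchanges coordinates in both. The maps $(x,y)\mapsto\bar x$, $\kappa\mapsto k$ and $(u,v)\mapsto\bar u$ define a cover. Its kernel is $T\times T$, where $T$ is the kernel of $\Lambda\to\Gamma^0$.

As $rk=r$, the fibre of $U'$ over $r$ is $R\times R$, where $R$ is the fibre of $U_1$ over $r$. By hypothesis $T$ is semiregular on $R$, and its orbit space is the $S^0$-set of right cosets of $L$. The lemma follows. ∎

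## Section 3. Cyclic stabilizers

Write $H^*(\Gamma)$ for $H^*(\Gamma,\mathbb F)$. Besides the double coset formula for the transfer, we use the following facts.

(C1) For $Z\le A$ there is a norm map $\mathcal N_Z^A:H^i(Z)\to H^{i|A:Z|}(A)$ with $\mathcal N_Z^A(0)=0$. If $Z$ is central in $A$ and $B\le A$, then $\mathrm{res}_B\,\mathcal N_Z^A(x)$ is the product of $|A:ZB|$ copies of $\mathcal N_{Z\cap B}^B(\mathrm{res}_{Z\cap B}\,x)$. See [E2, Section 6.1].

(C2) Steenrod squares commute with the transfer [E1]. In particular $(\mathrm{tr}\,x)^2=\mathrm{tr}(x^2)$ for homogeneous $x$.

(C3) $H^*(\Gamma)$ is a finitely generated algebra, and for $S\le\Gamma$, $H^*(S)$ is a finitely generated module over it [E2, Section 7.4]. So if $S$ is a nontrivial cyclic 2-group, some class of positive degree has nonnilpotent restriction to $S$.

(C4) The trivial module is periodic, of period dividing 2 for a nontrivial cyclic 2-group, and of period 4 for a generalized quaternion group [CE, XII.7]. If $S$ is a cyclic 2-group of order at least 4, then the nonzero class in $H^1(S)$ has square zero.

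**Notation 3.1.** Let $I$ be the quotient of $\mathbb F\Gamma$ by its trivial submodule, and let $E_m=I^{\otimes m}$. For even $m$ we have $\dim E_m\equiv1\pmod{|\Gamma|}$. Dimension shifting gives identifications of Tate cohomology groups
$$\hat H^i(S,E_m)=\hat H^{i+m}(S)\qquad(S\le\Gamma),$$
compatible with restriction and cup products.

Suppose that $S$ is a nontrivial cyclic 2-group and $2\mid m$, or that $S$ is generalized quaternion and $4\mid m$. By (C4), $E_m=\mathbb F\oplus P$ as an $S$-module, with $P$ free. The summand $\mathbb F$ represents the unique nonzero element $u_m$ of $\hat H^0(S,E_m)=\hat H^m(S)$. Thus for $i>0$ the resulting isomorphism $H^i(S)\to H^i(S,E_m)=H^{i+m}(S)$ is multiplication by $u_m$.

**(3.2)** *Let $S\le\Gamma$ be a nontrivial cyclic 2-group or a generalized quaternion group, with involution $\zeta$. Assume $S$ is a retract of $A=C_\Gamma(\zeta)$, and let $\alpha\in H^1(S)$. Then there are $m\equiv0\pmod 4$ and $\gamma\in H^{m+1}(\Gamma)$ such that*

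(1) *$\mathrm{res}_S\,\gamma=\alpha u_m$.*

(2) *If $\alpha^2=0$ then $\gamma^2=0$.*

*Proof.* Let $Z=\langle\zeta\rangle$, let $0\ne x\in H^4(Z)$, and set $m=4|A:Z|$ and $\nu=\mathcal N_Z^A(x)\in H^m(A)$. By (C1), $\nu$ restricts to zero on each subgroup of $A$ not containing $\zeta$, and to $x^{|A:Z|}\neq0$ on $Z$. Hence $\mathrm{res}_S\,\nu=u_m$.

Inflate $\alpha$ to $\hat\alpha\in H^1(A)$ along the retraction, and set $\gamma=\mathrm{tr}_A^\Gamma(\hat\alpha\nu)$. In the double coset formula for $\mathrm{res}_S\,\gamma$, the term indexed by $AgS$ is obtained from the restriction of $\hat\alpha\nu$ to $A\cap gSg^{-1}$. If $g\notin A$, the only involution of $gSg^{-1}$ is different from $\zeta$, so this term vanishes. The remaining term is $\alpha u_m$, proving (1). By (C2), $\gamma^2=\mathrm{tr}_A^\Gamma(\hat\alpha^2\nu^2)$, proving (2). ∎

**Theorem 3.3.** *A transitive system whose stabilizers are cyclic 2-groups has a transitive cover with trivial stabilizers.*

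*Proof.* Let $(\Gamma,U,\Sigma)$ be the system, with stabilizer $S$ of order $d>1$. By induction it suffices to find a transitive cover with cyclic stabilizers of order $d/2$.

By (C3) there is a class of even degree $l\geq2$ with nonzero restriction to $S$. Regard it as an element of $H^2(\Gamma,E_{l-2})$, and apply 2.5 to the corresponding extension. By 3.1, $\tilde S$ is the nonsplit central extension of $S$ by a group of order 2, so it is cyclic. Replace the system by the cover from 2.5. Now $S$ is cyclic of order $2d\geq4$, and is a retract of the centralizer of its involution.

By 3.2 and (C4) there are an even $m$ and $\gamma\in H^{m+1}(\Gamma)$ with $\mathrm{res}_S\,\gamma\ne0$ and $\gamma^2=0$. Let $E=E_m$, formed for the new group $\Gamma$. As an element of $H^1(\Gamma,E)$, $\gamma$ defines an exact sequence $0\to E\to\hat E\to\mathbb F\to0$. Tensoring with $E$ gives
$$0\to E\otimes E\to M\to E\to0,\qquad M=\hat E\otimes E.$$
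The connecting map $H^1(\Gamma,E)\to H^2(\Gamma,E\otimes E)$ is cup product with $\gamma$. Since $\gamma^2=0$, $\gamma$ lifts to a class in $H^1(\Gamma,M)$, and the lift has nonzero restriction to $S$. Let $\Gamma$ act affinely on $M$ by a cocycle in this class.

Let $M_0$ be the 2-dimensional indecomposable $S$-module. Over $S$, $E$ is the sum of $\mathbb F$ and a free module, and the sequence defining $\hat E$ does not split. So $\hat E$ is the sum of $M_0$ and a free module, and therefore $M=M_0\oplus P$ with $P$ free over $S$. Also
$$\dim P=(\dim E+1)\dim E-2\equiv0\pmod{|\Gamma|}.$$

As $H^1(S,P)=0$, the affine action of $S$ on $M/P\cong M_0$ has nonzero class, and so has no fixed point. Thus a generator $s$ of $S$ acts by $v\mapsto vs+c$ with $c\notin[M_0,s]=C_{M_0}(s)$. Its square is translation by $cs+c\neq0$, so $s$ induces a 4-cycle. By 2.4 there is a transitive cover whose stabilizers are cyclic of order $2d/4$. ∎

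## Section 4. Loops for $PGL_2(q)$

In this section $q$ is admissible, $D=PGL_2(q)$, $D^0=PSL_2(q)$, and $\Omega$ is the projective line. An involution of $D$ fixing a point of $\Omega$ is conjugate to $x\mapsto-x$, and so lies in $D^0$, since $q\equiv1\pmod4$. Hence involutions in $D-D^0$ have no fixed points.

Let $U_0$ be the $D$-module of even subsets of $\Omega$ under symmetric difference, and let $\Sigma_0$ be the set of 2-subsets. Then $(D,U_0,\Sigma_0)$ is a transitive system. In any cover $(\Gamma,U,\Sigma)$ of it, write $\Gamma^0$ for the preimage of $D^0$.

**(4.1)** *There is a transitive cover of $(D,U_0,\Sigma_0)$ with a stabilizer $C\langle k\rangle$, where $C\le\Gamma^0$ is a cyclic 2-group and $k\notin\Gamma^0$ is an involution inverting $C$.*

*Proof.* Choose $\eta\in GF(q^2)$ of order $2(q-1)$, and set
$$t=\begin{pmatrix}\eta&0\\0&-\eta^{-1}\end{pmatrix},\qquad b=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad k=tb=\begin{pmatrix}0&\eta\\ \eta^{-1}&0\end{pmatrix}.$$
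Then $t^2\in SL_2(q)$, and $t$ is a scalar multiple of a matrix in $GL_2(q)$ with nonsquare determinant $-\eta^2$. So $\tilde D=SL_2(q)\langle t\rangle$ is a central extension of $D$ by $\{\pm1\}$. As $q-1$ is a power of 2, $-\eta^2$ generates $GF(q)^\times$. Hence $\langle t,b\rangle$ is the preimage in $\tilde D$ of the stabilizer of $\{0,\infty\}$. We compute
$$k^2=1,\qquad t^{q-1}=b^2=-1,\qquad t^k=-t^{-1},\qquad b^k=-t^2b.$$

Apply 2.5 with $W_0=\mathbb F$ and $\Gamma_0=\tilde D$. We obtain a transitive cover $(\Gamma,U,\Sigma)$ with a stabilizer $S=\Gamma_r$, which we identify with $\langle t,b\rangle$. Here $Q=S\cap\Gamma^0=\langle t^2,b\rangle$ is generalized quaternion, with involution $\zeta=-1$. By 2.5.2, $Q$ is a retract of $C_{\Gamma^0}(\zeta)$. As $k\in S-\Gamma^0$, $\Gamma^0$ is transitive on $\Sigma$.

Let $L=\langle t^4,b\rangle$, a subgroup of index 2 in $Q$, and let $\alpha\in H^1(Q)$ have kernel $L$. Apply 3.2 to $Q\le\Gamma^0$, and regard the resulting class as an element of $H^1(\Gamma^0,E_m)$, with $E_m$ formed for $\Gamma^0$. Write $E_m=\mathbb F\oplus P$ over $Q$ as in 3.1. Then $|\Gamma^0|$ divides $\dim P$, and in the affine action on $E_m/P$, each $s\in Q$ acts as translation by $\alpha(s)$. By 2.4, $(\Gamma^0,U,\Sigma)$ has a transitive cover in which the stabilizer of a vector over $r$ maps isomorphically onto $L$.

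Now apply 2.6. The set $\Pi$ has four points. Since $L^k=\langle t^4,t^2b\rangle$, the stabilizer of $(L,L)$ in $Q$ is $L\cap L^k=\langle t^4\rangle$, which has index 4. So $S$ is transitive on $\Pi$, with stabilizer $\langle t^4\rangle\langle k\rangle$. As $k$ inverts $t^4$, the cover given by 2.6 is as required. ∎

**(4.2)** *There is a cover $(\Gamma,U,\Sigma)$ of $(D,U_0,\Sigma_0)$ such that, for each $r\in\Sigma$, $\Gamma_r$ is generated by an involution $s_r\notin\Gamma^0$.*

*Proof.* Start with the cover in 4.1. Apply Theorem 3.3 to its subgroup $\Gamma^0$, which is transitive with stabilizer $C$. Then apply 2.6 with $L=1$, so that $\Pi=C\times C$. For $s\in C$,
$$(x,y)s=(xs,ys^{-1}),\qquad (x,y)sk=(ys^{-1},xs).$$
So the stabilizer of $(x,y)$ is generated by the involution $x^{-1}yk$. This proves the assertion for all vectors in one fibre over the system of 4.1. As that system is transitive, it holds in all fibres. ∎

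**Theorem 4.3.** *There are a Bol set $K$ on a set $X$, and a normal subgroup $V$ of $G=\langle K\rangle$ with $V\subseteq K$, such that*

(1) *The orbits of $V$ can be labelled by $\Omega$ so that $G$ induces $D$ on them, with kernel a 2-group. Thus $G/O_2(G)\cong D$.*

(2) *Each member of $K-V$ induces an involution in $D-D^0$.*

(3) *There are $k,k'\in K$ inducing distinct elements of $D$, both taking $\infty$ to $0$. In particular $V\neq1$.*

*Proof.* Take the cover in 4.2, and let $V$ be the kernel of $U\to U_0$. For $x\in\Omega$ let $X_x$ be the coset of $V$ over $\{\infty\}+\{x\}$, and let $X$ be the union of these cosets.

Let $\mathcal G$ be the group of affine maps
$$w\mapsto wg+v\qquad(g\in\Gamma,\ v\in X_{\infty g})$$
of $U$. Such a map takes $X_x$ onto $X_{xg}$. By 4.2, $\Gamma$ is faithful on $U$. As $X$ contains $0$ and spans $U$, $\mathcal G$ is faithful on $X$. Taking linear parts maps $\mathcal G$ onto $\Gamma$, with kernel the group of translations by $V$, which we identify with $V$. So $\mathcal G$ induces $D$ on the sets $X_x$, with kernel a 2-group.

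Let $K$ consist of $V$ and all involutions of $\mathcal G$ whose image lies in $D-D^0$. This set is invariant under conjugation by $\mathcal G$. We show that it is sharply transitive. Let $u\in X_x$ and $v\in X_y$.

If $x=y$, exactly one member of $V$ takes $u$ to $v$. No member of $K-V$ does so, since it fixes no point of $\Omega$.

Suppose $x\ne y$. Then $r=u+v$ lies over $\{x,y\}$, so $r\in\Sigma$. A member of $K$ taking $u$ to $v$ is an involution outside $V$, and interchanges $u$ and $v$. Its linear part fixes $r$, and so equals $s_r$. Thus the only candidate is
$$w\mapsto(w+u)s_r+v.$$
Now $s_r$ fixes $\{x,y\}$ and no point of $\Omega$, so it interchanges $x$ and $y$. Hence $us_r+v\in X_{\infty s_r}$, and the candidate lies in $\mathcal G$. It interchanges $u$ and $v$, and its square is a translation fixing $u$. So it is an involution and lies in $K$.

Therefore $K$ is a Bol set, and (2) holds. The image of $G$ in $D$ is normal and not contained in $D^0$, so it is $D$. This proves (1).

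Some member of $K$ interchanges $X_\infty$ and $X_0$, inducing a map $x\mapsto\mu/x$. Its $\mathcal G$-conjugates induce all the maps $x\mapsto\lambda^2\mu/x$ with $\lambda\in GF(q)^\times$. Since $q\geq5$, this gives $k$ and $k'$, and sharp transitivity then forces $V\neq1$. ∎

## Section 5. The proof of Theorem 2

Clearly (2) implies (1), and (1) implies (3) by [AKP, Theorem 3]. So assume $q$ is admissible, and let $X$ be the loop given by Theorem 4.3 and 1.1.

By [AKP, Theorem 1(5)], the enveloping group of a solvable finite Bruck loop is the direct product of a 2-group and a group of odd order. So $X$ is not solvable. Let $Y$ be a nonsolvable section of $X$ of least order, say a quotient of the subloop $X_1$. Then $Y$ is an N-loop. By [AKP, Theorem 3], its enveloping group $G_Y$ satisfies $G_Y/O_2(G_Y)\cong PGL_2(q')$ for some admissible $q'$.

The group $G_Y$ is a quotient of $G_1=\langle R(x):x\in X_1\rangle\le G$. So the image of $G_1$ in $D$ is nonsolvable, and by 4.3.2 it is not contained in $D^0$. As $q$ is a prime or $9$, Dickson's Theorem [Hu, II.8.27] shows that a proper nonsolvable subgroup of $D$ is $D^0$ or is isomorphic to $A_5$. In either case it lies in $D^0$. Hence $G_1$ maps onto $D$, and $PSL_2(q)$ is the only nonabelian composition factor of $G_1$. Therefore $q'=q$, and Theorem 2 is proved.

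## Section 6. Enlarging a loop

In this section we assume:

**Hypothesis 6.1.** $K$ is a Bol set on $X$, and $X$ is regarded as a loop by 1.1. Further $G=\langle K\rangle$, $1\ne V\trianglelefteq G$, $V\subseteq K$, and the set $\Theta$ of orbits of $V$ has at least five members.

Then $V$ is elementary abelian and semiregular. By sharp transitivity, members of $K-V$ fix no member of $\Theta$. Call $(X,V)$ *tight* if $V\not\le N(\varphi)$ for every homomorphism $\varphi$ of $X$ onto a nontrivial loop.

**Notation 6.2.** Identify the permutation module $\mathbb F\Theta$, as a vector space, with a finite field $E$. Let $B$ be the ring of functions $G/V\to E$, on which $G$ acts by $b^g(h)=b(gh)$. For $\xi\in\mathbb F\Theta$ define $t_\xi\in B$ by letting $t_\xi(h)$ be the image of $\xi$ under $h$. Then $\xi\mapsto t_\xi$ is a $G$-homomorphism, and $t_\xi$ is a unit whenever $\xi\neq0$.

Let $F=V\otimes B$, with diagonal $G$-action and with $B$ acting on the second factor. Fix a nonzero linear map $\theta_0:E\to\mathbb F$, and define a surjective $G$-homomorphism
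$$\theta:F\to V,\qquad \theta(v\otimes b)=\Big(\sum_{h\in G/V}\theta_0(b(h))\Big)v.$$
Set $V'=V\oplus F$ and
$$\Phi(w,\xi)=(\theta(wt_\xi^2),\ wt_\xi)\in V'\qquad(w\in F,\ \xi\in\mathbb F\Theta).$$
The map $\Phi$ is biadditive and $G$-equivariant.

Let $X'=X\times F$, with $G$ acting diagonally, and identify $X$ with $X\times0$. Let $V'$ act on $X'$ by $(u,f)(v,f')=(uv,f+f')$. The two actions of $V$ agree, since $V$ centralizes $F$. The group $V'$ is regular on each fibre of the natural map $X'\to\Theta$.

A function $j:\Theta\to V'$ acts on $X'$, as $j(x)$ on the fibre over $x$. For $w\in F$ define $j_w(x)=\Phi(w,x)$, and note that $j_w^g=j_{wg}$ for $g\in G$. Let $W=\{j_w:w\in F\}$. Since $j_w$ is constant only when $w=0$,
$$J=V\times F\times W$$
is an elementary abelian subgroup of $Sym(X')$, and $G$ normalizes each of the three factors. Finally set
$$K'=V'\cup\{k^j:k\in K-V,\ j\in J\},\qquad G'=\langle K'\rangle.$$

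**(6.3)** (1) *$K'$ is a Bol set on $X'$, and $X$ is a subloop of $X'$.*

(2) *$G\le G'\trianglelefteq GJ$, and $X'$, $K'$, $V$ satisfy Hypothesis 6.1.*

*Proof.* The set $K'$ contains $K$, is invariant under $GJ$, and consists of elements of square 1. Also $V\trianglelefteq GJ$. So we need only prove sharp transitivity. Let $p,p'\in X'$ lie over $x,y\in\Theta$. If $x=y$, exactly one member of $V'$ takes $p$ to $p'$, and no member of $K'-V'$ does.

Suppose $x\neq y$. As $t_x+t_y$ is a unit, the map
$$F\oplus F\to F\oplus F,\qquad(f,w)\mapsto(f+wt_x,\ f+wt_y)\tag{b}$$
is bijective. So some element of $J$ moves both $p$ and $p'$ into $X$, and we may assume $p,p'\in X$. Exactly one member of $K$ takes $p$ to $p'$.

Suppose $k^j$ does so as well, where $k\in K-V$ and $j\in J$. Write $k^j=kc$, with $c=[k,j]\in J$. Then $c$ takes $pk\in X$ to $p'$, and $p'k\in X$ to $p$. Thus $c(x)$ and $c(y)$ have zero $F$-component, and the injectivity of (b) gives $c\in V$. Since $k$ normalizes each factor of $J$, it follows that $c=[k,v]$, where $v$ is the $V$-component of $j$. Hence $k^j=k^v\in K$, which proves uniqueness. ∎

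**(6.4)** *Let $\varphi$ be a homomorphism of $X'$ onto a loop, and let $N=N(\varphi)$. If $N$ has an orbit of length at least 5 on $\Theta$, then $V'\le N$.*

*Proof.* Let $V_0=V'\cap N$. If $j\in J\cap N$ and $p$ lies over $x$, then $j(x)\in K'$ takes $p$ to $pj$, which is in the same fibre of $\varphi$ as $p$. So by 1.2.2, all values of $j$ lie in $V_0$.

Next $[V',N]\le V_0$, so for $j\in J$ and $g\in N$,
$$[j,g^{-1}](x)\equiv j(x)+j(xg)\pmod{V_0}.$$
Let $w\in F$ and $g,h\in N$. Then $[j_w,g^{-1}]\in J\cap G'$ by 6.3.2, and hence $[[j_w,g^{-1}],h^{-1}]\in J\cap N$. Evaluating at $x\in\Theta$ gives
$$\Phi(w,\ \epsilon+\epsilon g)\in V_0,\qquad\text{where }\epsilon=x+xh.$$

Choose $x$ in an orbit of length at least 5, and $h\in N$ with $xh\neq x$. The images of the 2-subset $\epsilon$ under $N$ cover that orbit, so there are at least three of them. Hence there are distinct nonzero $\xi,\xi'\in\mathbb F\Theta$ such that $\Phi(w,\xi)$ and $\Phi(w,\xi')$ lie in $V_0$ for all $w$. So $V_0$ contains
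$$\Phi(wt_\xi^{-1},\xi)=(\theta(wt_\xi),w)\quad\text{and}\quad\Phi(wt_{\xi'}^{-1},\xi')=(\theta(wt_{\xi'}),w).$$
Their sum is $(\theta(wt_{\xi+\xi'}),0)$, which runs over $V$ as $w$ varies. Thus $V\le V_0$, and then the first displayed element shows that $F\le V_0$. ∎

**(6.5)** *Assume $(X,V)$ is tight. Then*

(1) *$(X',V)$ is tight.*

(2) *If $\varphi$ maps $X'$ onto a nontrivial loop, then each orbit of $N(\varphi)$ on $\Theta$ has length at most 4.*

*Proof.* Let $\varphi$ map $X'$ onto a loop, and suppose $V\le N=N(\varphi)$. Then $V$ fixes each fibre of the restriction of $\varphi$ to $X$, so $X\varphi$ is trivial by tightness. By 1.2.3, $X$ lies in a single orbit of $N$, so $N$ is transitive on $\Theta$. By 6.4, $V'\le N$. Hence $N$ is transitive on $X'$, and $X'\varphi$ is trivial. This proves (1), and (2) follows from (1) and 6.4. ∎

## Section 7. The proof of Theorem 1

For $1\le i\le e$, let $D_i=PGL_2(q_i)$ act on its projective line $\Omega_i$. Set $D=\prod_iD_i$ and $\Omega=\prod_i\Omega_i$. Let $X_0$ be the direct product of the loops given by Theorem 4.3 for $q_1,\dots,q_e$, and let $V$ be the product of the corresponding normal subgroups. Then Hypothesis 6.1 holds with $\Theta=\Omega$. The enveloping group $G_0$ of $X_0$ induces $D$ on $\Omega$, with kernel a 2-group.

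**(7.1)** *$(X_0,V)$ is tight.*

*Proof.* Suppose $V\le N=N(\varphi)$. Take $k,k'$ in the $i$th factor as in 4.3.3. They take some point of $X_0$ into the same orbit of $V$, so $kk'\in N$ by 1.2.2. Thus the image of $N$ in $D$ is a normal subgroup meeting each $D_i$ nontrivially. It therefore contains $\prod_iPSL_2(q_i)$, and is transitive on $\Omega$. As $V\le N$, $N$ is transitive on $X_0$, and the image of $\varphi$ is trivial. ∎

Define $X_{m+1}=X_m'$ by the construction of Section 6, using the same group $V$ at every stage. Let $G_m$ be the enveloping group of $X_m$, and $\Theta_m$ the set of orbits of $V$ on $X_m$. By 7.1 and 6.5.1, each $(X_m,V)$ is tight. Since $F\neq0$ at each stage, $|\Theta_m|$ tends to infinity.

By 6.3.2, $G_m\le G_{m+1}\le G_mJ$, where $J$ is a 2-group normalized by $G_m$ and acting trivially on $\Theta_m$. So by induction there is an equivariant surjection $\Theta_m\to\Omega$, and $G_{m+1}$ induces $D$ on $\Omega$ with kernel a 2-group.

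Let $\varphi:X_{m+1}\to Y_m$ be the quotient map by a maximal proper normal subloop, and let $N=N(\varphi)$. Then $Y_m$ is a simple Bol loop of exponent 2. By 6.5.2, the orbits of $N$ on $\Theta_m$ have length at most 4, and hence so do its orbits on $\Omega$.

A nontrivial normal subgroup of $D$ contains some $PSL_2(q_i)$, whose orbits on $\Omega$ have length $q_i+1\geq6$. So $N$ is trivial on $\Omega$, and $N\le O_2(G_{m+1})$. By 1.2.1, $Y_m$ has type $(q_1,\dots,q_e)$.

Finally, by 1.2.3, $|Y_m|$ is the number of orbits of $N$ on $X_{m+1}$, which is at least $|\Theta_m|/4$. So the orders of the loops $Y_m$ are unbounded, and Theorem 1 is proved.

## Section 8. The proofs of Corollaries 3 and 4

In Corollary 3, necessity is the theorem of Baumeister and Stein quoted as $(*)$. Sufficiency is Theorem 1 when $e\geq1$, and the group of order 2 serves when $e=0$.

For Corollary 4, suppose first that $p$ divides $q+1$ for no admissible $q$. By the results of [BS2] quoted in the introduction, a finite Bruck loop $X$ is then the direct product of a loop of odd order and a loop of order prime to $p$. Bruck loops of odd order have Sylow $p$-subloops by Glauberman [G1, G2], so $X$ has a subloop of order $|X|_p$.

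Conversely suppose $p$ divides $q+1$, with $q$ admissible. The loop $X$ of Theorem 4.3 has order $(q+1)|V|$, which is divisible by $p$. If $y$ is a nonidentity element of a subloop $Y$, then $R(y)$ is a fixed-point-free involution on $Y$, so $|Y|$ is even. Hence $X$ has no subloop of order $|X|_p$. The primes listed in Corollary 4 arise from $q=5$, $9$, $257$ and $65537$, since $258=2\cdot3\cdot43$ and $65538=2\cdot3^2\cdot11\cdot331$.
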